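\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\operatorname{SL}}

\title[Parity in irrational progressions]
{Parity of the partition function in irrational progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Subbarao's conjecture, now a theorem of Ono and Radu, says that the partition
function $p(n)$ takes both parities infinitely often on every arithmetic
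progression. We show that the common difference may be any positive real
number: for all $\alpha>0$ and $\beta$, the sequence
$p(\lfloor\alpha k+\beta\rfloor)$ has infinitely many even and infinitely many
odd terms. For every irrational $\alpha$, each parity occurs at least
$X^{3/5-\varepsilon}$ times with $k\leq X$, for arbitrarily large $X$. If
$\alpha$ is algebraic, this holds for all large $X$. The proof uses Hecke
operators and a valence inequality in characteristic $2$ to force both parities
into progressions whose length is about the fourth root of their common
difference. Bounds for bilinear forms with Kloosterman fractions then place
such progressions inside the given sequence.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A \emph{partition} of $n$ is a nonincreasing sequence of positive integers with
sum $n$, and $p(n)$ denotes the number of partitions of $n$. For instance,
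$p(5)=7$. By Euler, we have
\[
 \sum_{n\geq0}p(n)q^n=\prod_{n=1}^{\infty}\frac1{1-q^n}.
\]
Modulo each prime $\ell\geq5$, these numbers vanish on entire arithmetic
progressions \cite{Ono2000}, as Ramanujan first observed for $5$, $7$, and $11$.

Nothing of the kind is expected modulo $2$. Parkin and Shanks \cite{PS}
conjectured that each parity has density $1/2$. For a long time the lower bounds
for both counts up to $X$ stayed within logarithmic factors of $\sqrt X$ (see
\cite{BGS,BN} and Zheng's appendix to \cite{OS}). Recently Wang \cite{Wang}
proved that
\[
 \#\{n\leq X:p(n)\equiv\rho\!\!\pmod2\}\gg\frac{X^{3/4}}{\log X\log\log X}
 \qquad(\rho=0,1).
\]

Such bounds do not say where the even and odd values lie. If parity is random,
then no simply described infinite sequence of indices should miss either one.
Subbarao \cite{Subbarao} conjectured this for arithmetic progressions. His
conjecture was proved by Ono \cite{Ono1996} and Radu \cite{Radu}, and Ahlgren
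\cite{Ahlgren} gave lower bounds with exponent $1/2$. Ono \cite{Ono2010} made the
same conjecture for the values of integer polynomials, and Ono and Swaminathan
\cite{OS} settled the case of the indices $(Dm^2+1)/24$. In these results the
index set is itself visible to modular forms. An arithmetic progression is cut
out by twisting, and a square class is cut out by a Borcherds lift.

Here we consider linear polynomials with \emph{real} coefficients, that is, the
Beatty sequences $\lfloor\alpha k+\beta\rfloor$. When $\alpha>1$ is irrational,
such a sequence contains no infinite arithmetic progression, and no operator on
modular forms is available to isolate it. We know of no earlier result on the
parity of, for example, $p(\lfloor k\sqrt2\rfloor)$ or $p(\lfloor k\pi\rfloor)$.
Our first theorem treats every irrational $\alpha$, with a count beyond
$\sqrt X$. The finitely many negative indices are ignored.

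\begin{theorem}\label{thm:main}
Let $\alpha>0$ be irrational, let $\beta\in\R$, and let $\varepsilon>0$. Then
there are arbitrarily large $X$ such that, for both $\rho=0$ and $\rho=1$,
\begin{equation}\label{eq:main}
 \#\{1\leq k\leq X:\ p(\lfloor\alpha k+\beta\rfloor)\equiv\rho\!\!\pmod2\}
 \geq X^{3/5-\varepsilon}.
\end{equation}
If $\alpha$ is algebraic, then \eqref{eq:main} holds for all sufficiently large
$X$.
\end{theorem}

Together with the theorem of Ono and Radu, this settles the parity question for
all real polynomials of degree $1$.

\begin{corollary}\label{cor:all}
For all real $\alpha>0$ and $\beta$, the number
$p(\lfloor\alpha k+\beta\rfloor)$ is even for infinitely many $k$ and odd for
infinitely many $k$.
\end{corollary}

It is tempting to approximate $\alpha$ by a rational number and quote
Subbarao's conjecture. For a typical $\alpha$, however, a progression with
common difference $d$ stays in the Beatty sequence for only about $d$ steps.
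This falls just short of what Sturm's bound can detect, and the known bounds for
the first occurrence of a parity in a general progression are much larger (see
\cite{GO,Ono1996}). We need far shorter progressions.

They come from Hecke operators. Let
\begin{equation}\label{eq:f}
 f:=\sum_{n\geq0}p(n)q^{24n-1}\in\F_2((q)).
\end{equation}
Modulo $2$, this series is a modular function. Its image under the $N$th Hecke
operator is a polynomial in $f$ with principal part $q^{-N}$, a fact that is also
the starting point of \cite{Wang}. We dissect this image into residue classes
modulo a power $Q$ of $2$. The orders at $q=0$ of the pieces have sum at most
$Q^3\log_2Q$, whatever the size of $N$, and the pole affects only one piece. We
may therefore take $N$ as large as $Q^3$, and most pieces will still have a
nonzero coefficient among their first $Q^{1+o(1)}$ terms. For $p(n)$, these terms
correspond to a progression of length about $Q$ and common difference about
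$Q^4$.

To keep this progression inside the Beatty sequence, we need
$\|N\vartheta\|<N^{-1/3-\delta}$ for a certain real number $\vartheta$, where
$\|\cdot\|$ is the distance to the nearest integer. We also need the prime
factors of $N$ to exceed $N^{1/3}$, since otherwise the secondary terms of the
Hecke operator interfere. For prime $N$ this is beyond Matom\"aki's exponent
$1/3-\varepsilon$ \cite{Matomaki}. Irving \cite{Irving} discovered that products
of two primes can pass the exponent $1/3$. We prove the version of his result
that we need from a theorem of Duke, Friedlander, and Iwaniec \cite{DFI}.

The argument applies to other polynomials in $f$, and it is most naturally
stated for rotations of the circle.

\begin{theorem}\label{thm:general}
Let $t$ be a positive odd integer, and let
\[
 g=\sum_{n\geq0}b(n)q^{24n-t},\qquad b(0)=1,
\]
belong to $\F_2[f]$. Let $\omega$ be irrational, let $J\subset\R/\Z$ be a
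nonempty open arc, and let $\varepsilon>0$. Then there are arbitrarily large $X$
such that, for both $\rho\in\F_2$,
\[
 \#\{0\leq n\leq X:\ n\omega\in J,\ b(n)=\rho\}\geq X^{3/5-\varepsilon}.
\]
If $\omega$ is algebraic, then this holds for all sufficiently large $X$.
\end{theorem}

The choice $g=f^t$ gives the number of $t$-colored partitions. For $t=3$, these
numbers have the same parity as the coefficients of $q^{8n-1}$ in Klein's
$j$-function.

\begin{remark}
These results fall short of positive density, and they say nothing about
polynomials of degree at least $2$. For a general irrational $\alpha$, we obtain
\eqref{eq:main} only along a sequence of values of $X$.
\end{remark}

The paper has the following plan. Section~\ref{sec:hecke} proves the valence
inequality and uses it to produce pairs of coefficients of opposite parity.
Section~\ref{sec:dio} treats Diophantine approximation by products of two
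primes. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}, and
Theorem~\ref{thm:main} and Corollary~\ref{cor:all} are deduced in
Section~\ref{sec:main}.

\section{Hecke operators, dissections, and \texorpdfstring{$p(n)$}{p(n)}}
\label{sec:hecke}

This section contains all of the input from modular forms. We write
$e(x):=e^{2\pi ix}$ and $q=e(z)$. As usual, $\eta$, $\Delta=\eta^{24}$, and $E_4$
are Dedekind's function, the discriminant, and the normalized Eisenstein series
of weight $4$. Recall that $E_4\equiv1\pmod2$. The operators $U_d$ and $V_d$ send
$\sum c(n)q^n$ to $\sum c(dn)q^n$ and $\sum c(n)q^{dn}$, respectively. The least
exponent occurring in a nonzero Laurent series $G$ is denoted by $\ord G$.

\subsection{The Hecke action}

Weber's function $\gamma_2:=E_4/\eta^8=j^{1/3}$ is invariant under $\Gamma(3)$
and under $z\mapsto-1/z$, and it satisfies $\gamma_2(z+1)=e(-1/3)\gamma_2(z)$
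(see \cite[Section~12]{Cox}). Since $\eta(3z)^8\equiv\eta(24z)\pmod2$, we have
\begin{equation}\label{eq:f-mod2}
 f\equiv\gamma_2(3z)\qquad\text{and}\qquad f^{-3}\equiv\Delta(3z)\pmod2.
\end{equation}
For a prime $\ell\geq5$, let $T_\ell:=U_\ell+V_\ell$ act on $\F_2((q))$. The next
lemma is classical. For $f$ itself, see \cite[Section~2]{Wang}.

\begin{lemma}\label{lem:hecke}
The operator $T_\ell$ preserves $\F_2[f]$.
\end{lemma}

\begin{proof}
Let $h=\gamma_2^d$ with $d\geq0$, and put
\[
 h^*(z):=h(\ell z)+\sum_{b\bmod\ell}h\Bigl(\frac{z+3b}{\ell}\Bigr).
\]
Then $h^*(3z)=h(3z)|(V_\ell+\ell U_\ell)$, and the $q$-expansion shows that
$h^*(z+1)=e(-d\ell/3)h^*(z)$. The map $z\mapsto-1/z$ exchanges the terms
$h(\ell z)$ and $h(z/\ell)$. If $9bb'\equiv-1\pmod\ell$, then
\[
 \begin{pmatrix}1&3b\\0&\ell\end{pmatrix}
 \begin{pmatrix}0&-1\\1&0\end{pmatrix}
 =\begin{pmatrix}3b&-(9bb'+1)/\ell\\ \ell&-3b'\end{pmatrix}
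 \begin{pmatrix}1&3b'\\0&\ell\end{pmatrix}.
\]
The first matrix on the right lies in $\SL_2(\Z)$ and is congruent to
$\pm\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ modulo $3$, so it
fixes $h$. Hence the remaining terms are permuted, and $h^*(-1/z)=h^*(z)$.

Choose $d'\in\{0,1,2\}$ with $d'\equiv d\ell\pmod3$. Then $h^*/\gamma_2^{d'}$ is
invariant under $\SL_2(\Z)$. Its only possible poles in the upper half-plane are
at the zeros of $E_4$, where its order is at least $-2$ and is divisible by $3$.
It is therefore a polynomial in $j$. Thus $h^*$ is a polynomial in $\gamma_2$.
This polynomial has integer coefficients, because the $q$-expansion of $h^*$
does. The lemma now follows from \eqref{eq:f-mod2}.
\end{proof}

\subsection{Dissections modulo a power of \texorpdfstring{$2$}{2}}

From now on, $Q=2^\nu$ with $\nu\geq3$. For $i\in\Z/Q\Z$, define
\[
 [i]\sum_nc(n)q^n:=\sum_{n\equiv i\ (\mathrm{mod}\ Q)}c(n)q^n.
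\]
For an odd integer $\kappa$, let $I_\kappa$ be the set of the $Q/8$ classes
$i\bmod Q$ with $i\equiv\kappa\pmod8$. This is a single orbit under
multiplication by odd squares.

\begin{lemma}\label{lem:twist}
If $\Phi\in M_k(\Gamma_0(Q^2))$, then $[i]\Phi\in M_k(\Gamma_1(Q^2))$. Moreover,
for $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)
\in\Gamma_0(Q^2)$, we have
\[
 ([i]\Phi)|_k\gamma=[iA^2]\Phi.
\]
\end{lemma}

\begin{proof}
We have $[i]\Phi=Q^{-1}\sum_{b\bmod Q}e(-ib/Q)\,\Phi(z+b/Q)$. Since $Q^2$ divides
both $C$ and $AD-1$, the matrix
\[
 \begin{pmatrix}1&b/Q\\0&1\end{pmatrix}\gamma
 \begin{pmatrix}1&-bD^2/Q\\0&1\end{pmatrix}
\]
lies in $\Gamma_0(Q^2)$. Hence $\gamma$ carries $\Phi(z+b/Q)$ to
$\Phi(z+bD^2/Q)$. Replacing $b$ by $bA^2$ gives the formula. Each translate of
$\Phi$ is holomorphic at the cusps, and so is $[i]\Phi$.
\end{proof}

Forms of $2$-power level are congruent to forms of level one, as in Serre's
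theory \cite{Serre}. We need this with a bound for the degree.

\begin{lemma}\label{lem:lower}
Suppose that $4\mid w$ and that $h\in M_w(\Gamma_0(Q^2))$ has integer
coefficients. Then $h$ is congruent modulo $2$ to a polynomial in $\Delta$ of
degree at most $wQ^2/8$.
\end{lemma}

\begin{proof}
Put $R=Q^2/2$. Since $h^R\equiv h|V_R\pmod2$, we have $h^R|U_R\equiv h\pmod2$.
When $4\mid M$, the operator $U_2$ maps forms on $\Gamma_0(M)$ to forms on
$\Gamma_0(M/2)$ \cite[Lemma~7]{AL}. Therefore $h^R|U_R\in M_{4d}(\Gamma_0(2))$,
where $d=wQ^2/8$. This space has dimension $d+1$. It has the triangular basis
$E_4^{d-a}E^a$ for $0\leq a\leq d$, where
$E=\eta(2z)^{16}/\eta(z)^8=q+\cdots$. So $h^R|U_R$ is an integral combination of
these forms. Finally, $E\equiv\Delta\pmod2$.
\end{proof}

\subsection{The valence inequality}

We use the following case of a theorem of Deligne and Rapoport
\cite[VII, Corollaire~3.12]{DR}. If a modular form on $\Gamma_1(Q^2)$ has Fourier
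coefficients in $2\Z$, then its image under any element of $\Gamma_0(Q^2)$ also
has coefficients divisible by $2$. The idea of combining this with
Lemma~\ref{lem:twist} to spread a congruence over a square class is due to Radu
\cite{Radu}. The second half of the next proof is a norm argument in the manner
of Sturm \cite{Sturm}. The point is that the resulting bound does not depend on
the degree of $G$.

\begin{proposition}\label{prop:valence}
Let $\kappa$ be odd, and let $G\in\F_2[f]$ be nonzero, with all exponents of its
$q$-expansion congruent to $\kappa$ modulo $24$. Then $[i]G\neq0$ for every
$i\in I_\kappa$, and
\begin{equation}\label{eq:valence}
 \sum_{i\in I_\kappa}\ord\,[i]G\leq\nu Q^3.
\end{equation}
\end{proposition}

\begin{proof}
A $Q$th power in $\F_2((q))$ is a series in $q^Q$. Multiplication by it therefore
commutes with each operator $[i]$.

Suppose that $[i]G=0$ for some $i\in I_\kappa$. As $f\in q^{-1}\F_2[[q^{24}]]$,
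the series $G$ is a sum of powers $f^d$ with $d\equiv-\kappa\pmod{24}$. Choose a
multiple $K$ of $Q$ that exceeds all of these $d$ and satisfies
$K\equiv-\kappa\pmod3$. Then $f^{-K}G$ is a polynomial in $f^{-3}$. By
\eqref{eq:f-mod2}, it is the reduction of $\Phi(3z)$ for a level one form $\Phi$
with integer coefficients, namely a homogeneous polynomial in $\Delta$ and
$E_4^3$. If $3i'\equiv i\pmod Q$, then $[i']\Phi\equiv0\pmod2$. By
Lemma~\ref{lem:twist} and the theorem of Deligne and Rapoport, we have
$[i'A^2]\Phi\equiv0\pmod2$ for every odd $A$. Hence $[iA^2]G=0$ for every odd
$A$, and so $G=0$. This contradiction proves the first claim.

For $0\leq a<Q$ with binary expansion $a=\sum_{r<\nu}a_r2^r$, put
\[
 \Phi_a(z):=\prod_{r=0}^{\nu-1}\Delta(2^rz)^{a_r}E_4(z)^{3(1-a_r)}
 \in M_{12\nu}(\Gamma_0(Q)).
\]
Then $\Phi_a\equiv\Delta^a\pmod2$. With indeterminates $Z_0,\dots,Z_{Q-1}$,
expand
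\begin{equation}\label{eq:norm}
 \prod_{i'\in I_{3\kappa}}\ \sum_{a=0}^{Q-1}Z_a\,[i']\Phi_a
 =\sum_{\lambda}h_\lambda(z)\,Z^\lambda
\end{equation}
in monomials $Z^\lambda$. By Lemma~\ref{lem:twist}, the group $\Gamma_0(Q^2)$
permutes the factors on the left. Each $h_\lambda$ is therefore a modular form on
$\Gamma_0(Q^2)$ of weight $3\nu Q/2$ with integer coefficients. By
Lemma~\ref{lem:lower} and \eqref{eq:f-mod2}, the reduction of $h_\lambda(3z)$ is
a polynomial in $f^{-1}$ of degree at most $9\nu Q^3/16\leq\nu Q^3$.

For each $d\geq0$ there is an $a\in[0,Q)$ with $Q\mid d+3a$, and then
$f^d=(f^{(d+3a)/Q})^Qf^{-3a}$. We can thus write
\[
 G=\sum_{a=0}^{Q-1}g_a^Qf^{-3a}\qquad\text{with }g_a\in\F_2[f].
\]
It follows that $[3i']G$ is the reduction of $\sum_ag_a^Q\cdot([i']\Phi_a)(3z)$.
As $i'$ runs through $I_{3\kappa}$, the class $3i'$ runs through $I_\kappa$.
Substituting $Z_a=g_a^Q$ in \eqref{eq:norm}, with $3z$ in place of $z$, we obtain
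\[
 f^{\nu Q^3}\prod_{i\in I_\kappa}[i]G\in\F_2[f].
\]
A nonzero polynomial in $f$ has order at most $0$. This gives
\eqref{eq:valence}.
\end{proof}

\subsection{Pairs of opposite parity}

Let $g$ and $t$ be as in Theorem~\ref{thm:general}, and write $g=\sum_ma(m)q^m$.
Thus $a(24n-t)=b(n)$. Applying Proposition~\ref{prop:valence} to the sum of two
Hecke images of $g$ produces both parities at once.

\begin{proposition}\label{prop:pairs}
Let $N\neq N'$ be integers up to $4Q^3$ with $N\equiv N'\pmod{24}$, each a
product of two distinct primes larger than $\max(t,3)$. For all but at most $2t$
of the classes $i\in I_{-tN}$, there is a positive integer $v_i\equiv i\pmod Q$
such that the following are true.
\begin{enumerate}
\item We have $v_iN\equiv v_iN'\equiv-t\pmod{24}$.
\item If $(v_i,NN')=1$, then $a(v_iN)\neq a(v_iN')$.
\item We have $\sum_iv_i\leq(\nu+8t^2)Q^3$.
\end{enumerate}
\end{proposition}

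\begin{proof}
Write $N=\ell m$ with $\ell$ and $m$ prime, and put
\[
 G_N:=g|T_\ell T_m=g|U_N+g|U_\ell V_m+g|U_mV_\ell+g|V_N.
\]
By Lemma~\ref{lem:hecke}, this lies in $\F_2[f]$. Its exponents are congruent to
$-tN$ modulo $24$, since $\ell^2\equiv m^2\equiv1\pmod{24}$. For $(v,N)=1$, its
coefficient of $q^v$ is $a(vN)$. Because $\ell,m>t$, its principal part is that
of $g|V_N$. This has at most $t$ terms and begins with $q^{-tN}$.

In particular, $G:=G_N+G_{N'}$ is nonzero. At most $2t$ of the series $[i]G$ have
negative order, and each such order is at least $-4tQ^3$. For the other classes
$i\in I_{-tN}$, let $v_i:=\ord\,[i]G$. Then (1) and (2) hold, and (3) follows from
\eqref{eq:valence}.
\end{proof}

\section{Diophantine approximation by products of two primes}
\label{sec:dio}

We now find the integers $N$ to which Proposition~\ref{prop:pairs} will be
applied. Fix $0<\delta\leq10^{-3}$. Implied constants may depend on $\delta$. We
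call a real number $\vartheta$ \emph{balanced at $Q$} if there are coprime
integers $u$ and $s$ with
\begin{equation}\label{eq:balanced}
 Q^{2-\delta}\leq s\leq Q^2\qquad\text{and}\qquad|s\vartheta-u|\leq Q^{-2}.
\end{equation}

\subsection{The choice of \texorpdfstring{$Q$}{Q}}

In our application, $\vartheta=Q\xi$ varies with $Q$. The first task is to see
that it is balanced infinitely often.

\begin{lemma}\label{lem:scales}
If $\xi$ is irrational, then $Q\xi$ is balanced at $Q$ for infinitely many powers
$Q$ of $2$. If $\xi$ is also algebraic, then this holds for all large powers $Q$
of $2$.
\end{lemma}

\begin{proof}
For each $Q$, Dirichlet's theorem gives coprime $u,s$ with $1\leq s\leq Q^2$ and
$|sQ\xi-u|\leq Q^{-2}$. Suppose that $s<Q^{2-\delta}$ for all large $Q$, and let
$u',s'$ be the pair belonging to $2Q$. Then
\[
 |2s'u-su'|\leq2s'\,|u-sQ\xi|+s\,|u'-2s'Q\xi|\ll Q^{-\delta}.
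\]
For large $Q$ the integer on the left vanishes, so $u/(sQ)=u'/(2s'Q)$. The
fractions $u/(sQ)$ are then eventually constant. They tend to $\xi$, which is
impossible.

If $\xi$ is algebraic, then Ridout's theorem \cite{Ridout} gives
$|sQ\xi-u|\gg s^{-1}(sQ)^{-\delta/4}$, uniformly for integers $u$, positive
integers $s$, and powers $Q$ of $2$. Hence $s\gg Q^{2-3\delta/4}$, which proves
the second claim.
\end{proof}

\subsection{A second moment}

We recall the estimate \cite[Theorem~2]{DFI}. Here $\overline m$ is the inverse
of $m$ modulo $n$, and $\|\cdot\|_2$ is the Euclidean norm.

\begin{theorem}[Duke--Friedlander--Iwaniec]\label{thm:DFI}
For any nonzero integer $a$, any complex numbers $x_m,y_n$, and any
$\varepsilon>0$, we have
\[
 \sum_{\substack{M<m\leq2M,\ N<n\leq2N\\(m,n)=1}}
 x_my_n\,e\Bigl(\frac{a\overline m}{n}\Bigr)
 \ll_\varepsilon\|x\|_2\|y\|_2\,(|a|+MN)^{3/8}(M+N)^{11/48+\varepsilon}.
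\]
\end{theorem}

Set
\[
 H:=Q^{1+\delta},\qquad P:=Q^{1+2\delta},\qquad Y:=Q^{2-2\delta}.
\]
Let $\cN(\vartheta)$ be the set of products $N=\ell m$ of primes
$\ell\in(P,2P]$ and $m\in(Y,2Y]$ for which $\|N\vartheta\|\leq1/H$. Its elements
are at most $4Q^3$. The next proposition is a variant of Irving's theorem
\cite{Irving}. We give a full proof, since the sizes of the factors and the
number of solutions both matter here.

\begin{proposition}\label{prop:semiprimes}
If $Q$ is sufficiently large and $\vartheta$ is balanced at $Q$, then
\[
 \#\cN(\vartheta)\gg\frac{Q^{2-\delta}}{(\log Q)^2}.
\]
\end{proposition}

\begin{proof}
Let $\cP$ be the set of primes in $(P,2P]$. Fix a smooth function $\phi\geq0$
supported in $[-1,1]$ with integral $1$, and define
\[
 B(x):=\sum_{c\in\Z}\phi\bigl(H(x-c)\bigr)
 =\frac1H\sum_{h\in\Z}\widehat\phi\Bigl(\frac hH\Bigr)e(hx),
 \qquad
 S(x):=\sum_{\ell\in\cP}B(\ell x).
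\]
The function $B$ is bounded, and it vanishes unless $\|x\|\leq1/H$. The mean
value of $S$ is
\[
 \mu:=\#\cP/H\asymp Q^\delta/\log Q.
\]
We shall show that $S(m\vartheta)\geq\mu/2$ for all integers $m\in(Y,2Y]$ outside
a set that is much smaller than the set of primes.

\smallskip
\emph{The relevant frequencies.}
Fix a smooth function $\psi\geq0$ supported in $[1/2,3]$ with $\psi\geq1$ on
$[1,2]$. For a smooth function $F$ on $\R/\Z$, put
\[
 \langle F\rangle:=\sum_m\psi(m/Y)F(m\vartheta)=\sum_{r\in\Z}\widehat F(r)W(r),
 \qquad
 W(r):=\sum_m\psi(m/Y)e(mr\vartheta).
\]
We have $W(0)\asymp Y$, and Poisson summation gives
$W(r)\ll_AY(1+Y\|r\vartheta\|)^{-A}$ for every $A$. Let
\[
 \cR:=\{r\in\Z:\ 0<|r|\leq P^2,\ \|r\vartheta\|\leq Q^\delta/Y\}.
\]
If $r\in\cR$, then by \eqref{eq:balanced} the integer $ru$ is congruent modulo
$s$ to an integer of absolute value at most
$sQ^\delta/Y+P^2/Q^2\leq2Q^{4\delta}$. Since $(u,s)=1$, it follows that
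\[
 \#\cR\ll Q^{4\delta}(P^2/s+1)\ll Q^{9\delta}.
\]
Suppose that
\begin{equation}\label{eq:decay}
 \widehat F(r)\ll_AQ\Bigl(1+\frac{|r|}{HP}\Bigr)^{-A}\qquad\text{for every }A.
\end{equation}
As $P^2=Q^\delta HP$, the nonzero frequencies outside $\cR$ are then negligible,
and we obtain
\begin{equation}\label{eq:average}
 \frac{\langle F\rangle}{W(0)}=\widehat F(0)
 +O\Bigl(Q^{9\delta}\max_{0<|r|\leq P^2}|\widehat F(r)|+Q^{-1}\Bigr).
\end{equation}

\smallskip
\emph{The first moment.}
We have
$\widehat S(r)=H^{-1}\sum_{\ell\in\cP,\,\ell\mid r}\widehat\phi(r/(\ell H))$, so
$S$ satisfies \eqref{eq:decay}. For $0<|r|\leq P^2$, this sum has at most one
term. Therefore \eqref{eq:average} gives
\begin{equation}\label{eq:first}
 \langle S\rangle=W(0)\bigl(\mu+O(Q^{-1/2})\bigr).
\end{equation}

\smallskip
\emph{The second moment.}
The diagonal terms of $S(x)^2$ contribute at most $C_0S(x)$, where
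$C_0:=\max\phi$. The other terms are
\[
 \sum_{\substack{\ell,\ell'\in\cP\\ \ell\neq\ell'}}\ \sum_{c,c'\in\Z}
 \phi\bigl(H(\ell x-c)\bigr)\,\phi\bigl(H(\ell'x-c')\bigr).
\]
Put $w:=\ell'c-\ell c'$. A nonzero term has $|w|\leq4P/H=4Q^\delta$. If $w=0$,
then $\ell\mid c$, and the term vanishes unless $\|x\|\leq1/(HP)$. Let $T(x)\geq0$
be the sum of the terms with $w\neq0$. Then
\begin{equation}\label{eq:square}
 S(x)^2\leq C_0S(x)+T(x)\qquad\text{whenever }\|x\|>1/(HP).
\end{equation}

For distinct $\ell,\ell'\in\cP$, we have
\[
 \int_0^1B(\ell x)B(\ell'x)\,dx
 =\frac1{H^2}\sum_{k\in\Z}
 \widehat\phi\Bigl(\frac{k\ell'}H\Bigr)\widehat\phi\Bigl(-\frac{k\ell}H\Bigr)
 =\frac{1+O(Q^{-1})}{H^2},
\]
because $P/H=Q^\delta$. Hence $\widehat T(0)\leq\mu^2+O(1)$.

For given $\ell$, $\ell'$, and $w$, the pairs $(c,c')$ form one orbit under
translation by $(\ell,\ell')$, and $c\equiv w\overline{\ell'}\pmod\ell$. We unfold
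the integral defining $\widehat T(r)$ and substitute $y=H(\ell x-c)$. This gives
\begin{equation}\label{eq:That}
 \widehat T(r)=\sum_{0<|w|\leq4Q^\delta}\int_{-1}^1\phi(y)
 \sum_{\ell\neq\ell'}\frac1{H\ell}\,
 e\Bigl(-\frac{ry}{H\ell}\Bigr)\,
 \phi\Bigl(\frac{Hw+\ell'y}{\ell}\Bigr)\,
 e\Bigl(-\frac{rw\overline{\ell'}}{\ell}\Bigr)\,dy.
\end{equation}
Integration by parts in $y$ shows that $T$ satisfies \eqref{eq:decay}.

Now let $0<|r|\leq P^2$, and fix $w$ and $y$. Regard $\phi((Hw+\ell'y)/\ell)$ as
a function of $(\ell/P,\ell'/P)$ on a fixed neighborhood of $[1,2]^2$. Its
derivatives of each order are bounded uniformly, because $|Hw|\leq4P$ and
$|y|\leq1$. After multiplication by a smooth cutoff, it has a Fourier series
whose coefficients have bounded absolute sum. This separates the variables $\ell$
and $\ell'$, so Theorem~\ref{thm:DFI} applies with $a=-rw$. Since
$0<|rw|\leq4P^2Q^\delta$, we obtain from \eqref{eq:That} that
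\[
 \widehat T(r)\ll Q^\delta\cdot\frac1{HP}\cdot
 P\,(P^2Q^\delta)^{3/8}P^{11/48+1/1200}
 \ll Q^{3\delta-1/50}.
\]
As $12\delta<1/50$, formula \eqref{eq:average} yields
\begin{equation}\label{eq:second}
 \langle T\rangle\leq W(0)\bigl(\mu^2+O(1)\bigr).
\end{equation}

\smallskip
\emph{The variance.}
If $1\leq m\leq3Y$ and $m\notin\cR$, then $\|m\vartheta\|>1/(HP)$. By
\eqref{eq:square}, the inequality
\[
 (S-\mu)^2\leq C_0S+T-2\mu S+\mu^2
\]
then holds at $m\vartheta$. At every point, the right-hand side is at least
$-2\mu S\geq-O(\mu P)$. Using \eqref{eq:first} and \eqref{eq:second}, we conclude
that
\[
 \sum_{\substack{Y<m\leq2Y\\ m\notin\cR}}\bigl(S(m\vartheta)-\mu\bigr)^2
 \leq\bigl\langle C_0S+T-2\mu S+\mu^2\bigr\rangle+O(\mu P\,\#\cR)\ll\mu Y.
\]
The number of integers $m\in(Y,2Y]$ with $S(m\vartheta)<\mu/2$ is therefore
$O(Y/\mu+Q^{9\delta})=o(Y/\log Y)$. So $\gg Y/\log Q$ primes $m\in(Y,2Y]$ satisfy
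$S(m\vartheta)\geq\mu/2$. For each of them, there are $\gg\mu$ primes
$\ell\in\cP$ with $\|\ell m\vartheta\|\leq1/H$. The products $\ell m$ are
distinct because $2P<Y$. Hence $\#\cN(\vartheta)\gg\mu Y/\log Q$, as claimed.
\end{proof}

\subsection{The numerators}

For $N\in\cN(\vartheta)$, let $c(N)$ be the integer nearest to $N\vartheta$. We
shall have to avoid a few values of $c(N)$ modulo $Q$. The next lemma shows that
this costs little.

\begin{lemma}\label{lem:cells}
If $\vartheta$ is balanced at $Q$, then each residue class modulo $Q$ contains
$c(N)$ for at most $55Q^{1+\delta}$ elements $N\in\cN(\vartheta)$.
\end{lemma}

\begin{proof}
Let $u,s$ be as in \eqref{eq:balanced}, and suppose that $c(N)\equiv c\pmod Q$.
The integer $y:=Nu-c(N)s$ satisfies $|y|\leq s/H+N/Q^2\leq5Q$ and
\[
 Nu\equiv y+cs\pmod{sQ}.
\]
Put $d:=(u,sQ)=(u,Q)$. The congruence fixes $y$ modulo $d$, which leaves at most
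$11Q/d$ choices. For each choice, it fixes $N$ modulo $sQ/d$, which leaves at
most $5Q^2d/s$ choices. The total is at most $55Q^3/s\leq55Q^{1+\delta}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

We now combine the two preceding sections. Put $\xi:=\omega/24$. If $m=24n-t$,
then $n\omega\in J$ if and only if $m\xi$ lies in the open arc $J':=J-t\xi$. Fix a
closed arc $J_0\subset J'$ of length $\sigma>0$, and a power $K$ of $2$ with
$K\sigma\geq2$. In this section, implied constants may depend on $t$, $J_0$, $K$,
and $\delta$.

Let $Q$ be a large power of $2$ at which $\vartheta:=Q\xi$ is balanced. For
$N\in\cN(\vartheta)$, we have
\begin{equation}\label{eq:close}
 \Bigl|N\xi-\frac{c(N)}Q\Bigr|\leq Q^{-2-\delta}.
\end{equation}

\subsection{Forming pairs}

Discard those $N\in\cN(\vartheta)$ for which $8Kc(N)\equiv0\pmod Q$. By
Lemma~\ref{lem:cells}, there are $O(Q^{1+\delta})$ of them. Sort the others
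according to $N\bmod24$ and $c(N)\bmod Q$. Within each of these $O(Q)$ groups,
form disjoint pairs, leaving out at most one element. By
Proposition~\ref{prop:semiprimes}, we obtain
\begin{equation}\label{eq:number-pairs}
 \gg Q^{2-\delta}/(\log Q)^2
\end{equation}
disjoint pairs $\{N,N'\}$.

\subsection{Both parities from one pair}

Fix such a pair, and put $c:=c(N)$. The element $8c/Q$ of $\R/\Z$ has order
$d>K$. As $i$ runs through $I_{-tN}$, the points $ic/Q$ run uniformly through $d$
equally spaced points of the circle. At least $d\sigma-1\geq d\sigma/2$ of these
lie in $J_0$. Thus at least $\sigma Q/16$ classes $i\in I_{-tN}$ satisfy
\begin{equation}\label{eq:good}
 ic/Q\in J_0.
\end{equation}

Apply Proposition~\ref{prop:pairs} to $N$ and $N'$, and put $V:=Q^{2+\delta/2}$.
The integer $v_i$ is undefined for at most $2t$ classes. By part (3), it exceeds
$V$ for $O(Q^{1-\delta/2}\log Q)$ classes. The $v_i$ are distinct, and $NN'$ has
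at most four prime factors, all larger than $P$. So at most
$4V/P=4Q^{1-3\delta/2}$ classes have $v_i\leq V$ and $(v_i,NN')>1$. Each of these
three counts is $o(Q)$. There remain $\gg Q$ classes $i$ that satisfy
\eqref{eq:good} and have $v_i\leq V$ and $(v_i,NN')=1$.

For such a class, \eqref{eq:close} shows that both $v_iN\xi$ and $v_iN'\xi$ lie
within $Q^{-\delta/2}$ of $ic/Q$ in $\R/\Z$. Both therefore belong to $J'$ when
$Q$ is large. By parts (1) and (2) of Proposition~\ref{prop:pairs}, the numbers
\[
 n:=\frac{v_iN+t}{24}\qquad\text{and}\qquad n':=\frac{v_iN'+t}{24}
\]
are positive integers, at most $Q^{5+\delta}$, for which
\[
 n\omega\in J,\qquad n'\omega\in J,\qquad b(n)\neq b(n').
\]

\subsection{Counting}

Fix $\rho\in\F_2$. Each pair in \eqref{eq:number-pairs} has given $\gg Q$ integers
$n\leq Q^{5+\delta}$ with $n\omega\in J$ and $b(n)=\rho$. The number $24n-t<Q^6$
has at most five prime factors larger than $Q$, and so it has at most ten divisors
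in $\cN(\vartheta)$. Such a divisor determines both the pair and $v_i$. Hence each
$n$ arises at most ten times, and
\[
 \#\{n\leq Q^{5+\delta}:\ n\omega\in J,\ b(n)=\rho\}
 \gg\frac{Q^{3-\delta}}{(\log Q)^2}.
\]
Choose $\delta$ so small that $(3-\delta)/(5+\delta)>3/5-\varepsilon$. For large
$Q$, the asserted bound then holds for both $\rho$ and for every $X$ with
$Q^{5+\delta}\leq X\leq(2Q)^{5+\delta}$. By Lemma~\ref{lem:scales}, infinitely
many $Q$ are available. If $\omega$ is algebraic, then all large powers of $2$ are
available, and these ranges cover all large $X$. This proves
Theorem~\ref{thm:general}.
\qed

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:all}}
\label{sec:main}

Let $\alpha>0$ be irrational. We apply Theorem~\ref{thm:general} with $g=f$,
$t=1$, and $\omega=1/\alpha$, and with $\varepsilon/2$ in place of $\varepsilon$.
For $J$ we take a nonempty open arc contained in the image of the interval
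$((\beta-1)/\alpha,\beta/\alpha)$ in $\R/\Z$. If $n\omega\in J$, then there is an
integer $k$ with
\[
 \frac{\beta-1}{\alpha}<\frac n\alpha-k<\frac\beta\alpha.
\]
This says that $n<\alpha k+\beta<n+1$, and so $n=\lfloor\alpha k+\beta\rfloor$.
Distinct $n$ give distinct $k$. Apart from finitely many $n$, we have
$1\leq k\leq2n/\alpha$. The count in Theorem~\ref{thm:general} at $\alpha X/2$
therefore gives \eqref{eq:main} at $X$, once $X$ is large. This proves
Theorem~\ref{thm:main}.

For irrational $\alpha$, Corollary~\ref{cor:all} follows at once. If $\alpha=u/s$
with positive integers $u$ and $s$, then the multiples $k=sk'$ give the arithmetic
progression $uk'+\lfloor\beta\rfloor$. On this progression, $p(n)$ takes each
parity infinitely often by \cite{Ono1996,Radu}.
\qed

\end{document}
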